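\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\bb}{\mathbf b}
\newcommand{\Om}{\widetilde\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The transition to the normal phase]
{A short proof of the spectral criterion for the normal phase of a
superconductor surrounded by a normal conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q56; Secondary 35P15, 81Q10, 82D55}
\keywords{Ginzburg--Landau equations, proximity effect, third critical
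field, stress-energy tensor}

\begin{document}

\begin{abstract}
Fournais and Kachmar proved that a strongly type~II superconductor
embedded in a normal conductor, with conductivity ratio $m>1$, has a
non-trivial critical configuration exactly when its normal state is
linearly unstable. We give a short proof, valid for every $m>0$. It rests
on the stress-energy identity, and uses no decay estimate, no spectral
asymptotics and no regularity theory at the interface. We also give a short
proof of their second theorem, that all the critical fields coincide, and
extend it from large $m$ to every $m>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strong enough magnetic field drives a superconductor into the normal
phase. There are three natural ways of locating this transition. One may ask
when the normal state becomes linearly stable, when it becomes the only
minimizer of the energy, or when it becomes the only critical point. A gap
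between the answers would leave room for hysteresis.

For a sample in vacuum with large Ginzburg--Landau parameter, Fournais and
Helffer showed that there is no gap \cite{FH1,FH2,FH3}. Related results
cover corners \cite{BF} and non-uniform fields \cite{As,At}. For the disc,
L\'ena and Sundqvist \cite{LS} recently settled the linear part of the
problem at all field strengths. We are concerned with a sample surrounded by
a normal conductor. This model was studied in \cite{CDG,Gi,Ka}, and its
transition to the normal phase was determined by Fournais and Kachmar
\cite{FK}. Our purpose is to simplify their proofs.

Throughout, $\Omega$ and $\Om$ are smooth, bounded, simply connected domains
in $\R^2$ with $\overline\Omega\subset\Om$. The superconductor occupies
$\Omega$, and the normal material is described by two constants $a,m>0$. Put
\[
(w,V)=(1,-1)\ \text{ in }\Omega,\qquad
(w,V)=(1/m,a)\ \text{ in }\Om\setminus\Omega .
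\]
Let $\kappa>0$ be the Ginzburg--Landau parameter, $H>0$ the applied field,
and $B=\kappa H$. The energy of
$(\psi,\Ab)\in H^1(\Om;\C)\times H^1(\Om;\R^2)$ is
\[
\mathcal G(\psi,\Ab)=\int_{\Om}\Big(w|(\nabla-iB\Ab)\psi|^2
+\kappa^2V|\psi|^2+\frac{\kappa^2}2\mathbf 1_\Omega|\psi|^4
+B^2|\curl\Ab-1|^2\Big)dx .
\]
A configuration is \emph{trivial} if $\psi=0$ and $\curl\Ab=1$, that is, if
it is gauge equivalent to the normal state $(0,\Fb)$, where
$\Fb=\frac12(-x_2,x_1)$. The linear stability of this state is governed by
\[
Q(\phi)=\int_{\Om}\big(w|(\nabla-iB\Fb)\phi|^2+\kappa^2V|\phi|^2\big)dx,
\qquad
\mu^{(1)}(\kappa,H)=\inf_{0\ne\phi\in H^1(\Om)}
\frac{Q(\phi)}{\|\phi\|_{L^2(\Om)}^2}.
\]
Any other smooth $\Fb$ with $\curl\Fb=1$ gives the same $\mu^{(1)}$. The
three questions above concern the sets
\begin{align*}
\mathcal N^{\rm loc}&=\{H>0:\ \mu^{(1)}(\kappa,H)<0\},\\
\mathcal N&=\{H>0:\ \mathcal G\text{ has a non-trivial minimizer}\},\\
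\mathcal N^{\rm sc}&=\{H>0:\ \mathcal G\text{ has a non-trivial critical point}\}.
\end{align*}
The main theorem is the following. For $m>1$ it is \cite[Theorem~1.1]{FK}.
The case $m\le1$ was left open in \cite[Remark~1.4]{FK}.

\begin{thm}\label{thm:main}
Let $a>0$ and $m>0$. There is $\kappa_0>0$ such that
\[
\mathcal N^{\rm sc}=\mathcal N^{\rm loc}=\mathcal N
\qquad\text{for all }\kappa\ge\kappa_0 .
\]
\end{thm}

Each of the three sets defines an upper critical field, its supremum, and a
lower critical field, the infimum of its complement in $(0,\infty)$.

\begin{corol}
For $\kappa\ge\kappa_0$ the three upper critical fields are equal, and so
are the three lower ones.
\end{corol}

Whether the upper and lower fields agree is then a linear question. It is
answered in \cite[Theorem~1.5]{FK} for sufficiently large $m$. We need only
$m>1$.

\begin{thm}\label{thm:sharp}
Let $a>0$ and $m>1$. For all sufficiently large $\kappa$, the equation
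$\mu^{(1)}(\kappa,H)=0$ has exactly one solution $H=H_{C_3}>0$, and
\[
\mathcal N^{\rm sc}=\mathcal N^{\rm loc}=\mathcal N=(0,H_{C_3}).
\]
In particular, all six critical fields equal $H_{C_3}$.
\end{thm}

\begin{rem}
As in \cite{FK}, an asymptotic expansion of one critical field, such as
those of \cite{Ka}, therefore holds for all six. We do not treat the
uniqueness of the zero of $\mu^{(1)}$ when $m\le1$.
\end{rem}

As in \cite{FH1,BF,FK}, we prove Theorem~\ref{thm:main} by using the order
parameter $\psi$ of a critical point as a trial function for $Q$. The
difficulty is to control the effect of replacing $\Ab$ by $\Fb$. In
\cite{FK} the necessary gain comes from the concentration of $\psi$ near
$\partial\Omega$. This requires $H>\kappa$, and it is the analysis of
\cite{Ka} that places the instability threshold in that range when $m>1$.
The proof in \cite{FK} also uses the bound $|\psi|\le1$, a bound
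$H\le C\kappa$ of Giorgi--Phillips type, estimates for the magnetic Neumann
eigenvalue, and $H^2$ regularity for a transmission problem.

We use none of these. The Lorentz force on the supercurrent is the
divergence of the stress-energy tensor. The force carries a factor $B$,
while the bound on the tensor does not depend on $B$. Hence the induced
field is negligible once $H$ exceeds a constant, wherever $\psi$ is located.
The stress-energy identity is classical; see Sandier and Serfaty \cite{SS},
who use it to study limits of critical points. The new point is that it can
replace the whole localization argument.

For Theorem~\ref{thm:sharp}, the proof in \cite{FK} uses a two-term
eigenvalue expansion and localization at the points of maximal curvature,
with a separate three-term expansion for the disc. We keep the
difference-quotient argument of \cite{FH2}, on which \cite{FK} also relies.
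In place of the expansions, we bound the current circulating along
$\partial\Omega$ by twisting the phase of a ground state once around. This
device comes from Bloch's theorem on persistent currents \cite{Bohm,Vi}.
Combined with the isoperimetric inequality, it treats all domains at once.

Section~\ref{sec:main} contains the complete proof of
Theorem~\ref{thm:main}. Section~\ref{sec:mono} is needed only for
Theorem~\ref{thm:sharp}. Unless otherwise indicated, integrals and $L^p$
norms $\|\cdot\|_p$ are over $\Om$, and the positive constants $c,C$ depend
only on $a,m,\Omega,\Om$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Elementary estimates on critical points}

For a configuration $(\psi,\Ab)$, write
\[
P=\nabla-iB\Ab,\quad \bb=B(\Ab-\Fb),\quad h=\curl\bb,\quad
j=w\im(\overline\psi P\psi),\quad \rho=\|\psi\|_{L^4(\Omega)}^2 .
\]
Solve $\Delta\sigma=h$ with $\sigma\in H^2(\Om)\cap H^1_0(\Om)$. Since $\Om$
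is simply connected, $\bb$ differs from
$(-\partial_2\sigma,\partial_1\sigma)$ by the gradient of an $H^2$ function.
After a gauge transformation we may, and always will, assume that
\begin{equation}\label{eq:gauge}
\bb=(-\partial_2\sigma,\partial_1\sigma),\qquad\text{so that}\qquad
\|\bb\|_4\le C\|\bb\|_{H^1}\le C\|h\|_2 .
\end{equation}
The configuration is a critical point when
\begin{align}
\int\Big(wP\psi\cdot\overline{P\phi}
+\kappa^2(V+\mathbf 1_\Omega|\psi|^2)\psi\overline\phi\Big)&=0
&&\text{for all }\phi\in H^1(\Om;\C),\label{eq:GL1}\\
\int\big(h\curl X-j\cdot X\big)&=0
&&\text{for all }X\in H^1(\Om;\R^2).\label{eq:GL2}
\end{align}
The choices $\phi=\psi$ and $X=\bb$ give
\begin{equation}\label{eq:energy}
\int\big(w|P\psi|^2+\kappa^2V|\psi|^2\big)=-\kappa^2\rho^2,
\qquad \int j\cdot\bb=\|h\|_2^2 .
\end{equation}
Since $(\nabla-iB\Fb)\psi=P\psi+i\bb\psi$, expanding the square yields
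\begin{equation}\label{eq:exact}
Q(\psi)=-\kappa^2\rho^2+2\|h\|_2^2+\int w|\bb|^2|\psi|^2 .
\end{equation}
Our task is to show that $\|h\|_2$ is small compared with $\kappa\rho$. We
first check that it is at most of that order.

\begin{lem}\label{lem:basic}
For all $\kappa,H>0$, every critical point satisfies
\begin{equation}\label{eq:psi}
\|\psi\|_4^2\le C\rho,\qquad \rho\le C,\qquad
\|P\psi\|_2^2\le C\kappa^2\rho .
\end{equation}
Moreover $h\in W^{1,4/3}_0(\Om)$, and
\begin{equation}\label{eq:h}
\nabla h=(-j_2,j_1),\qquad \|h\|_4+\|\nabla h\|_{4/3}\le C\kappa\rho .
\end{equation}
In particular, $\rho>0$ if the critical point is non-trivial.
\end{lem}

\begin{proof}
Let $f_R=\min(|\psi|^2,R)$. Then $f_R\psi$ is a Lipschitz function of
$\psi$, so it lies in $H^1$, and
\[
\re\big(P\psi\cdot\overline{P(f_R\psi)}\big)
=f_R|P\psi|^2+\tfrac12|\nabla f_R|^2\ge0 .
\]
Thus \eqref{eq:GL1} with $\phi=f_R\psi$ gives $\int Vf_R|\psi|^2\le0$.
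Letting $R\to\infty$, we get
$a\int_{\Om\setminus\Omega}|\psi|^4\le\rho^2$. (This inequality is
\cite[Theorem~2.4]{FK}, where it is derived from regularity up to the
interface.) The first bound in \eqref{eq:psi} follows. The other two follow
from \eqref{eq:energy}, which implies
\[
\int w|P\psi|^2+\kappa^2\rho^2\le\kappa^2\int_\Omega|\psi|^2
\le\kappa^2|\Omega|^{1/2}\rho .
\]
By H\"older's inequality,
$\|j\|_{4/3}\le C\|\psi\|_4\|P\psi\|_2\le C\kappa\rho$. Extend $h$ and $j$
by zero to $\R^2$. Since \eqref{eq:GL2} holds for all
$X\in C_c^\infty(\R^2;\R^2)$, we have $\nabla h=(-j_2,j_1)$ in
$\mathcal D'(\R^2)$. Hence $h\in W_0^{1,4/3}(\Om)$, and the Sobolev
embedding $W_0^{1,4/3}\subset L^4$ gives \eqref{eq:h}.
\end{proof}

\subsection{The stress-energy identity and its consequences}

\begin{lem}\label{lem:small}
For every $\varepsilon>0$ there is $H_\varepsilon$, independent of $\kappa$,
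such that every critical point with $H\ge H_\varepsilon$ satisfies
$\|h\|_2\le\varepsilon\kappa\rho$.
\end{lem}

\begin{proof}
We work in the open set $\Om\setminus\partial\Omega$, where $w$, $V$ and
$\mathbf 1_\Omega$ are locally constant. There \eqref{eq:GL1} reads
\begin{equation}\label{eq:strong}
w(P_1^2+P_2^2)\psi=\kappa^2(V+\mathbf 1_\Omega|\psi|^2)\psi .
\end{equation}
As $\Delta\sigma=h\in L^4$, we have
$\Ab\in W^{1,4}_{\rm loc}\subset L^\infty_{\rm loc}$. So \eqref{eq:strong}
gives $\Delta\psi\in L^2_{\rm loc}$, and $\psi\in H^2_{\rm loc}$ on this
set. This justifies the following computation.

Write $\langle z,z'\rangle=\re(z\overline{z'})$, and define
\[
S_{kl}=w\langle P_k\psi,P_l\psi\rangle
-\frac{\delta_{kl}}2\Big(w|P\psi|^2+\kappa^2V|\psi|^2
+\frac{\kappa^2}2\mathbf 1_\Omega|\psi|^4-h^2\Big).
\]
Lemma~\ref{lem:basic} gives
$\|S_{kl}\|_1\le C\kappa^2(\rho+\rho^2)\le C\kappa^2\rho$. We differentiate
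using the rule
$\partial_l\langle f,g\rangle=\langle P_lf,g\rangle+\langle f,P_lg\rangle$.
By \eqref{eq:strong}, the term $w\langle P_k\psi,(P_1^2+P_2^2)\psi\rangle$
cancels the derivatives of the two terms containing $\kappa^2$. What remains
is
\[
\sum_l\partial_lS_{kl}
=w\sum_l\big\langle[P_l,P_k]\psi,P_l\psi\big\rangle+h\,\partial_kh .
\]
Now $[P_2,P_1]=i(B+h)$ and $w\langle i\psi,P_l\psi\rangle=j_l$. By
\eqref{eq:h}, the first term on the right is therefore $-(B+h)\partial_kh$,
and we obtain
\[
\sum_l\partial_lS_{kl}=-B\,\partial_kh
\qquad\text{in }\Om\setminus\partial\Omega .
\]
Since $B=\kappa H$, it follows that
\begin{equation}\label{eq:weak}
\Big|\int X\cdot\nabla h\Big|\le\frac{C\kappa\rho}{H}\,\|\nabla X\|_\infty
\qquad\text{for all }X\in C_c^\infty(\Om\setminus\partial\Omega;\R^2).
\end{equation}

Suppose the lemma fails for some $\varepsilon$. Then there are non-trivial
critical points, with parameters $\kappa_n>0$ and $H_n\to\infty$, such that
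$g_n=h_n/(\kappa_n\rho_n)$ satisfies $\|g_n\|_2>\varepsilon$. By
\eqref{eq:h} and the Rellich--Kondrachov theorem, a subsequence converges to
some $g$, weakly in $W_0^{1,4/3}(\Om)$ and strongly in $L^2(\Om)$. By
\eqref{eq:weak}, $\nabla g=0$ off the null set $\partial\Omega$, hence
almost everywhere. As $g\in W_0^{1,4/3}(\Om)$, we get $g=0$, contradicting
$\|g\|_2\ge\varepsilon$.
\end{proof}

A single trial function disposes of the remaining fields.

\begin{lem}\label{lem:low}
There is $c_0>0$ such that $\mu^{(1)}(\kappa,H)<0$ whenever $\kappa$ is
sufficiently large and $H\le c_0\kappa$.
\end{lem}

\begin{proof}
We may place the origin in $\Omega$. Fix a real $g\in C_c^\infty(\R^2)$ with
$\int_{\R^2}|\nabla g|^2<\int_{\R^2}g^2$. For large $\kappa$, the function
$\phi(x)=g(\kappa x)$ is supported in $\Omega$, and
\[
Q(\phi)=\int_{\R^2}\Big(|\nabla g|^2-g^2
+\frac{H^2}{4\kappa^2}|y|^2g^2\Big)dy .
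\]
This is negative if $H/\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\psi,\Ab)$ be a non-trivial critical point. By \eqref{eq:gauge} and
\eqref{eq:psi}, the last term of \eqref{eq:exact} is at most
$C\|\bb\|_4^2\|\psi\|_4^2\le C\|h\|_2^2$. Lemma~\ref{lem:small} then gives
$H_0$, independent of $\kappa$, such that
\[
Q(\psi)\le-\kappa^2\rho^2+C\|h\|_2^2\le-\tfrac12\kappa^2\rho^2<0
\qquad\text{if }H\ge H_0 .
\]
If $H<H_0$ and $\kappa$ is large, Lemma~\ref{lem:low} applies. In either
case $\mu^{(1)}(\kappa,H)<0$. Thus
$\mathcal N^{\rm sc}\subset\mathcal N^{\rm loc}$ for large $\kappa$.

The inclusions
$\mathcal N^{\rm loc}\subset\mathcal N\subset\mathcal N^{\rm sc}$ are
standard, and we recall why. Since
$\frac12|\psi|^4-|\psi|^2\ge|\psi|^2-2$, the norms $\|\psi\|_2$,
$\|P\psi\|_2$ and $\|h\|_2$ are bounded along a minimizing sequence. Then
$\Ab$ is bounded in $H^1$ by \eqref{eq:gauge}, and so is $|\psi|$ by the
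diamagnetic inequality. Hence $\Ab\psi$ is bounded in $L^2$ and $\psi$ in
$H^1$. The compact embedding $H^1\subset L^4$ and weak lower semicontinuity
yield a minimizer, which is a critical point. If $Q(\phi)<0$ for some
$\phi$, then $\mathcal G(\tau\phi,\Fb)=\tau^2Q(\phi)+O(\tau^4)<0$ for small
$\tau>0$, so the minimizer is non-trivial.
\end{proof}

\section{Monotonicity of the first eigenvalue at its zeros}\label{sec:mono}

In this section $m>1$ and $D=\nabla-iB\Fb$. We use two classical
inequalities. First, integration by parts shows that, for a bounded open set
$U\subset\R^2$,
\begin{equation}\label{eq:Landau}
\int_U\big(|D\phi|^2-B|\phi|^2\big)=\int_U|(D_1+iD_2)\phi|^2\ge0
\qquad\text{for }\phi\in H^1_0(U).
\end{equation}
Second, for all $\xi\in\R$ and $g\in H^1(0,\infty)$,
\begin{equation}\label{eq:dG}
\int_0^\infty\big(|g'|^2+(t-\xi)^2|g|^2\big)dt
\ge\Theta_0\int_0^\infty|g|^2dt,\qquad\text{with }\Theta_0>\tfrac12 .
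\end{equation}
Here $\Theta_0\approx0.59$ is the de Gennes constant; see
\cite[Section~3.2]{FH3}, and \cite{Bo} for its value with error bounds. The
inequality $\Theta_0>\frac12$ is also used in \cite{FK}.

\subsection{The model at the interface}

On the real line, let $(w,V)=(1,-1)$ for $t>0$ and $(w,V)=(1/m,a)$ for
$t<0$. Define
\begin{gather*}
q_\xi(g)=\int_\R w\big(|g'|^2+(t-\xi)^2|g|^2\big)dt,\\
\alpha_0=\inf\Big\{q_\xi(g):\ \xi\in\R,\ g\in C_c^\infty(\R),\
\int_\R V|g|^2dt=-1\Big\}.
\end{gather*}
This is the constant introduced in \cite{Ka}. The only property we need is
$\alpha_0<1$, which can be seen directly. For $g=e^{-(t-\xi)^2/2}$ we have
$\int_\R(2(t-\xi)^2-1)g^2dt=0$, so
\[
q_\xi(g)+\int_\R Vg^2dt
=\int_{-\infty}^0\Big(a+1-2\big(1-\tfrac1m\big)(t-\xi)^2\Big)g^2dt .
\]
This is negative for large $\xi>0$. Cutting off and normalizing $g$ gives
$\alpha_0<1$.

Let $L=|\partial\Omega|$, and let $\gamma(s)$, $s\in\R/L\mathbb Z$, be the
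counterclockwise arc-length parametrization of $\partial\Omega$, with inner
normal $\nu$ and curvature $k$. To the point $\gamma(s)+r\nu(s)$ we assign
the coordinates $s$ and $t=r-\frac12k(s)r^2$. These are smooth coordinates
on a collar $\{|t|\le\delta_0\}\subset\Om$, with $t>0$ on the side of
$\Omega$. They satisfy $dx_1\wedge dx_2=ds\wedge dt$, and
$\nabla s,\nabla t$ are orthonormal on $\partial\Omega$.

Put $\Phi=|\Omega|/L$. On the collar, the field $\Fb-(\Phi-t)\nabla s$ has
zero curl and zero circulation along $\partial\Omega$, so it is the gradient
of a smooth function. Extending that function to $\R^2$ and changing gauge,
we assume from now on that
\begin{equation}\label{eq:F}
\Fb=(\Phi-t)\nabla s\qquad\text{on the collar.}
\end{equation}
For $\zeta\ge0$ and $v\in H^1(\Om)$ supported in the collar, set
\[
K_\zeta(v)=\int w|(D+i\zeta t\nabla s)v|^2,\qquad M(v)=-\int V|v|^2 .
\]
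Thus $Q(v)=K_0(v)-\kappa^2M(v)$.

\begin{lem}\label{lem:model}
\textup{(1)} If $\delta>0$ is small and $v$ is supported in
$\{|t|\le\delta\}$, then
\[
K_\zeta(v)\ge(1-C\delta)(B+\zeta)
\max\Big(\alpha_0M(v),\ \Theta_0\int w|v|^2\Big).
\]
\textup{(2)} Along any sequence with $\kappa\to\infty$ and
$\mu^{(1)}(\kappa,H)\ge0$, we have $\kappa^2\le(\alpha_0+o(1))B$.
\end{lem}

\begin{proof}
Put $B'=B+\zeta$. By \eqref{eq:F},
\[
K_\zeta(v)=(1+O(\delta))\iint w\big(|\partial_tv|^2
+|(\partial_s-iB\Phi+iB't)v|^2\big)\,ds\,dt .
\]
The double integral, $M(v)$ and $\int w|v|^2$ all split over the Fourier
modes in $s$. For a mode $v=e^{2\pi ins/L}g(\sqrt{B'}\,t)$ they equal
$L/\sqrt{B'}$ times, respectively,
\[
B'q_{\xi_n}(g),\qquad-\int_\R V|g|^2dt,\qquad\int_\R w|g|^2dt,
\qquad\text{where }\xi_n=\frac{B\Phi-2\pi n/L}{\sqrt{B'}} .
\]
So (1) follows from the definition of $\alpha_0$ and from \eqref{eq:dG},
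applied on each half-line.

In (2), $B\to\infty$ by Lemma~\ref{lem:low}. Fix a pair $(\xi,g)$ admissible
in the definition of $\alpha_0$. Take the mode above with $\zeta=0$,
choosing $n$ so that $\xi_n\to\xi$. Its support has width $O(B^{-1/2})$, so
$Q(v)\ge0$ gives $\kappa^2\le(q_\xi(g)+o(1))B$. Now take the infimum over
$(\xi,g)$.
\end{proof}

\subsection{The derivative with respect to the field}

We write $\partial_BQ(u)$ for the derivative of $Q(u)$ in $B$, with $u$ and
$\kappa$ held fixed.

\begin{thm}\label{thm:derivative}
If $\kappa$ is sufficiently large and $\mu^{(1)}(\kappa,H)=0$, then
$\partial_BQ(u)>0$ for every ground state $u$ of $Q$.
\end{thm}

\begin{proof}
Consider any sequence of such triples $(\kappa,H,u)$ with $\kappa\to\infty$,
normalized by $\int w|u|^2=1$. It suffices to prove that
\begin{equation}\label{eq:goal}
\liminf\partial_BQ(u)\ge\Theta_0-\tfrac12 .
\end{equation}
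Let $J=w\im(\overline uDu)$, so that $\partial_BQ(u)=-2\int\Fb\cdot J$. For
a Lipschitz function $f:\Om\to\C$, testing the eigenvalue equation with
$|f|^2u$ gives
\begin{equation}\label{eq:IMS}
0\le Q(fu)=\int w|\nabla f|^2|u|^2+2\int\im(\overline f\nabla f)\cdot J .
\end{equation}

\emph{Step 1. Reduction to the collar.} Let $d=\dist(\cdot,\partial\Omega)$.
By Lemma~\ref{lem:model}(2), $\limsup\kappa^2/B\le\alpha_0<1$. So, far along
the sequence, \eqref{eq:Landau} with $U=\Omega$ gives
\[
Q(\phi)\ge c\big(\|D\phi\|_2^2+\kappa^2\|\phi\|_2^2\big)
\qquad\text{if }\phi\in H^1(\Om)\text{ vanishes on }\partial\Omega .
\]
By \eqref{eq:IMS}, $Q(du)=1$ and $Q(d^2u)=4\int wd^2|u|^2$. Therefore
\begin{equation}\label{eq:loc}
\|du\|_2^2\le C\kappa^{-2},\qquad
\int d^4|J|\le\|d^2u\|_2\|D(d^2u)\|_2\le C\kappa^{-3}.
\end{equation}
In particular, $|u|^2$ and $J$ tend to zero in $L^1$ outside any fixed
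neighborhood of $\partial\Omega$.

Fix a small $\delta>0$ and a smooth cut-off $0\le\chi\le1$, supported in
$\{|t|\le\delta\}$ and equal to $1$ near $\partial\Omega$. Below, $C$ is
independent of $\delta$, and $o(\cdot)$ refers to the limit with $\delta$
fixed. By \eqref{eq:F},
\[
\partial_BQ(u)=I_1-I_2+o(1),\qquad
I_1=2\int\chi^2t\,\nabla s\cdot J,\quad
I_2=2\Phi\int\chi^2\,\nabla s\cdot J .
\]

\emph{Step 2. Lower bound for $I_1$.} Let $v=\chi u$. Then
$\int w|v|^2\to1$ and $M(v)\le1$, while $Q(v)\to0$ by \eqref{eq:IMS}. With
Lemma~\ref{lem:model}(1), we get
\begin{equation}\label{eq:K}
(\Theta_0-C\delta-o(1))B\le K_0(v)=\kappa^2M(v)+o(1)\le\kappa^2+o(1).
\end{equation}
Eventually, then, $B\le C\kappa^2$, $K_0(v)\le B$ and $0<M(v)\le1$. Also,
$\alpha_0BM(v)\ge K_0(v)-o(B)$ by Lemma~\ref{lem:model}(2). Take
$\zeta=\sqrt\delta\,B$. Lemma~\ref{lem:model}(1) now gives
\[
K_\zeta(v)\ge(1+\sqrt\delta)K_0(v)-C\delta B-o(B).
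\]
On the other hand, we expand the square and use $|t|\le Cd$ and
\eqref{eq:loc}:
\[
K_\zeta(v)=K_0(v)+\zeta I_1+\zeta^2\int wt^2|\nabla s|^2|v|^2
\le K_0(v)+\sqrt\delta\,BI_1+C\delta B .
\]
Comparing the two bounds and using \eqref{eq:K}, we obtain
\[
I_1\ge\frac{K_0(v)}B-C\sqrt\delta-o(1)\ge\Theta_0-C\sqrt\delta-o(1).
\]

\emph{Step 3. Upper bound for $I_2$.} The choice $f=\chi e^{-2\pi is/L}$ in
\eqref{eq:IMS} gives
\[
\frac{4\pi}L\int\chi^2\,\nabla s\cdot J
\le\frac{4\pi^2}{L^2}(1+C\delta)+o(1).
\]
By the isoperimetric inequality $4\pi|\Omega|\le L^2$,
\[
I_2\le\frac{2\pi|\Omega|}{L^2}(1+C\delta)+o(1)\le\frac12+C\delta+o(1).
\]
Hence $\liminf\partial_BQ(u)\ge\Theta_0-\frac12-C\sqrt\delta$. Letting
$\delta\to0$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Fix a large $\kappa$. The continuous function $H\mapsto\mu^{(1)}(\kappa,H)$
is negative for small $H$, by Lemma~\ref{lem:low}. It is positive for large
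$H$. Otherwise there would be $B_n\to\infty$ and $u_n$ with $\|u_n\|_2=1$
and $\|Du_n\|_2\le C\kappa$. By the diamagnetic inequality, $|u_n|$ would be
bounded in $H^1$, so a subsequence would converge in $L^2$ to a function of
norm one. But \eqref{eq:Landau} gives
$B_n\|\chi u_n\|_2^2\le\|D(\chi u_n)\|_2^2=O(1)$ for each
$\chi\in C_c^\infty(\Om)$, which forces the limit to vanish.

The form $Q$ is a polynomial in $B$, and its domain $H^1(\Om)$ is fixed and
compactly embedded in $L^2(\Om)$. Analytic perturbation theory
\cite[Chapter~VII, \S4]{Kato} therefore applies. Near any given value of
$B$, the lowest eigenvalue is the minimum of finitely many analytic branches.
At that value, each branch has derivative $\partial_BQ(u)$ for some ground
state $u$ with $\|u\|_2=1$.

By Theorem~\ref{thm:derivative}, $\mu^{(1)}(\kappa,\cdot)$ is thus strictly
increasing near each of its zeros. A continuous function with this property
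has at most one zero. So there is exactly one zero $H_{C_3}$, and
$\mathcal N^{\rm loc}=(0,H_{C_3})$. Theorem~\ref{thm:main} completes the
proof.\qed

\end{document}
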